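\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\CB}{\mathcal{B}}
\newcommand{\CD}{\mathcal{D}}
\newcommand{\CH}{\mathcal{H}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\CN}{\mathcal{N}}
\newcommand{\CP}{\mathcal{P}}
\newcommand{\CT}{\mathcal{T}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\sE}{\mathsf{E}}
\newcommand{\jx}{\langle\xi\rangle}
\newcommand{\js}{\langle\xi_*\rangle}
\newcommand{\na}{\nabla}
\newcommand{\pa}{\partial}
\newcommand{\ka}{\kappa}
\newcommand{\la}{\lambda}
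\newcommand{\eps}{\epsilon}
\newcommand{\ls}{\lesssim}

\begin{document}

\title{\bf Exact Time Decay of Large Solutions to the Vlasov-Poisson-Boltzmann System in $\R^3$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the large-time behavior of solutions of arbitrary size to the hard-sphere Vlasov-Poisson-Boltzmann system over $\R^3$. The only assumption that is uniform in time is a bound on $\int(1+|\xi|)f\,d\xi$, which holds whenever the mass and energy densities stay bounded. No smallness, differentiability or lower bound is assumed. We prove that the free energy tends to zero. For integrable perturbations it equals $(cq^2+o(1))t^{-1/2}$, where $q$ is the total charge and $c$ is an explicit universal constant, and the field and the current approach one universal damped plasma oscillation. For neutral data the rate is $t^{-3/2}$, again with an explicit constant. The optimal rates known near a Maxwellian are therefore valid for all solutions with bounded mass and energy densities. The proof rests on a mixing estimate for the characteristics of a non-Lipschitz field, a sublinear bound on the gain term, and a low-frequency analysis in which the work of the field is removed by the local entropy balance.
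\end{abstract}

\tableofcontents

\section{Introduction}

A dilute gas of charged hard spheres, moving in a uniform background of the opposite charge, obeys the Vlasov-Poisson-Boltzmann (VPB) system
\begin{gather}
\pa_tf+\xi\cdot\na_xf+E\cdot\na_\xi f=Q(f,f),\qquad f|_{t=0}=f_0,\label{VPB1}\\
E=\na_x\Phi,\qquad \Delta_x\Phi=\rho-1,\qquad \rho=\int_{\R^3}f\,d\xi.\label{VPB2}
\end{gather}
Here $f(t,x,\xi)\ge0$, $x,\xi\in\R^3$, and $Q(f,g)=Q^+(f,g)-f\nu_g$ with
\begin{gather*}
Q^+(f,g)=\int_{\R^3\times S^2}Bf'g_*'\,d\omega d\xi_*,\qquad \nu_g=\int_{\R^3\times S^2}Bg_*\,d\omega d\xi_*,\qquad B=|(\xi-\xi_*)\cdot\omega|,\\
\xi'=\xi-[(\xi-\xi_*)\cdot\omega]\omega,\qquad \xi_*'=\xi_*+[(\xi-\xi_*)\cdot\omega]\omega.
\end{gather*}
The equilibrium is $M=(2\pi)^{-3/2}e^{-|\xi|^2/2}$, $E=0$. The distance to it is measured by the free energy
\[
\CH(t)=\iint\Big(f\log\frac fM-f+M\Big)dxd\xi+\frac12\|E(t)\|^2 .
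\]
Duan and Strain \cite{DS} showed that perturbations of $M$ which are small in a high Sobolev norm and in $L^2_\xi(L^1_x)$ decay in $L^2$ like $t^{-1/4}$, and like $t^{-3/4}$ if $\rho\equiv1$ initially. For the quadratic quantity $\CH$ these rates correspond to $t^{-1/2}$ and $t^{-3/2}$. This paper asks what happens to solutions that do not start near $M$.

By a \emph{global solution} we mean a distribution solution $f\in C([0,\infty);L^1_{loc})$, $f\geq0$, such that for every finite $T$ and $m$,
\begin{equation}\label{class}
\sup_{0\le t\le T}\Big\{\|f(t)\|_{L^\infty}+\|E(t)\|+\iint\jx^m\big(\sqrt f-\sqrt M\big)^2dxd\xi\Big\}<\infty,
\end{equation}
where $\jx=(1+|\xi|^2)^{1/2}$. This condition is only qualitative: the supremum may grow arbitrarily fast with $T$. The one hypothesis that is uniform in time is
\begin{equation}\label{hyp}
\Lambda:=\operatorname*{ess\,sup}_{t\ge0,\ x\in\R^3}\int\jx f(t,x,\xi)\,d\xi<\infty .
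\end{equation}
Equivalently, the collision frequency satisfies $\nu_f\le C\jx$. The constant $\Lambda$ may have any size.

Let $(\cdot,\cdot)$ be the bilinear pairing of $L^2(Md\xi)$, and let
\[
\CL\psi=\int BM_*(\psi+\psi_*-\psi'-\psi_*')\,d\omega d\xi_*
\]
be the linearized collision operator. With $A=\xi_1^2-|\xi|^2/3$ and $A'=\xi_1(|\xi|^2-5)/\sqrt6$, set
\begin{equation}\label{coef}
\mu=\tfrac12\big(A,(\CL+i)^{-1}A\big)-\tfrac56i,\quad \mu_0=\operatorname{Re}\mu,\quad
\mu_1=\big(\xi_1\xi_2,\CL^{-1}(\xi_1\xi_2)\big),\quad \mu_2=(A',\CL^{-1}A').
\end{equation}
The numbers $\mu_0,\mu_1,\mu_2$ are positive. Write $j=\int\xi f\,d\xi$ for the current, and $K_z(x)=(4\pi z)^{-3/2}e^{-|x|^2/4z}$ for $\operatorname{Re}z>0$.

\begin{theorem}\label{thm}
Let $f$ be a global solution of \eqref{VPB1}-\eqref{VPB2} satisfying \eqref{hyp}. Then $f$ is bounded uniformly in time, and
\begin{equation}\label{thm0}
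\CH(t)+\|E(t)\|_{L^\infty}+\|f(t)-M\|_{L^\infty_x(L^1_\xi)}\to0\qquad\text{as }t\to\infty.
\end{equation}
Suppose in addition that $\jx^m(f_0-M)\in L^1(\R^6)$ for all $m$, and let $q=\iint(f_0-M)\,dxd\xi$ be the total charge.

\medskip\noindent Case 1. For any value of $q$,
\begin{gather}
\lim_{t\to\infty}t^{1/2}\CH(t)=\frac{q^2}{4(2\pi)^{3/2}\sqrt{\mu_0}},\label{thm1}\\
\big\|E(t)+ij(t)-qe^{it}\na\Delta^{-1}K_{\mu t}\big\|=o(t^{-1/4}).\label{thm2}
\end{gather}

\noindent Case 2. If $q=0$ and $x(\rho|_{t=0}-1)\in L^1(\R^3)$, then
\begin{equation}\label{thm3}
\lim_{t\to\infty}t^{3/2}\CH(t)=\frac1{(8\pi)^{3/2}}\Big(\frac{|d|^2+|J|^2}{6\mu_0^{3/2}}+\frac{|J|^2}{3\mu_1^{3/2}}+\frac{\mathcal E^2}{12\mu_2^{3/2}}\Big),
\end{equation}
where $d$, $J$, $\mathcal E$ are the dipole moment, the momentum and twice the excess energy of the data:
\[
d=\int x(\rho|_{t=0}-1)\,dx,\quad J=\iint\xi(f_0-M)\,dxd\xi,\quad \mathcal E=\iint|\xi|^2(f_0-M)\,dxd\xi+\|E(0)\|^2 .
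\]
\end{theorem}

\begin{remark}
Since $f$ is bounded, $\|f-M\|^2+\|\sqrt f-\sqrt M\|^2+\|E\|^2\le C\CH$. These $L^2$ norms therefore decay like $t^{-1/4}$ in Case 1 and like $t^{-3/4}$ in Case 2, which are the exponents of \cite{DS}. By \eqref{thm1} and \eqref{thm3} the rates are attained by the nonlinear solution, unless the displayed constants vanish. At leading order, a charged solution depends on its data only through $q$.
\end{remark}

\begin{remark}
The theorem is conditional. We do not prove that large data produce global solutions satisfying \eqref{hyp}; that is an open regularity problem. We prove that unboundedness of the macroscopic quantity in \eqref{hyp} is the only way in which a global solution can fail to relax at the optimal rate. One step of the proof uses compactness, so the limits are explicit but the time needed to approach them is not.
\end{remark}

\begin{remark}
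The result cannot be obtained by waiting until the perturbation theory applies. The equation does not smooth the data, so $f$ need never belong to a Sobolev space of positive order. Also, $(f-M)/\sqrt M$ need not be square integrable, and the $L^1$ norm of $f-M$ is never below $|q|$.
\end{remark}

Near a Maxwellian, global solutions of the VPB system were constructed in \cite{Guo02,YYZ,DY}. The upper bounds of \cite{DS} were complemented by Li, Yang and Zhong \cite{LYZ}, who analysed the spectrum of the linearized system and showed that the rate $t^{-1/4}$ is optimal for small data. Large amplitudes are allowed by Jiang, Wang and Xiong \cite{JWX}, under a smallness condition on the relative entropy. For general data, renormalized solutions and their convergence along subsequences were studied by compactness in \cite{DD,Lions,Mis}; that method gives no rate.

The closest precedent for Theorem \ref{thm} is the theorem of Desvillettes and Villani \cite{DV}. It gives almost exponential convergence for large solutions of the Boltzmann equation on a torus or in a bounded domain, provided that all derivatives and moments are bounded uniformly in time and that a uniform lower bound holds. Their method was adapted to the VPB system by Li \cite{Li}, and the rate for hard spheres on the torus was made exponential in \cite{GMM}. For non-cutoff kernels, Imbert and Silvestre \cite{IS} derived such regularity from upper bounds on the mass, energy and entropy densities and a lower bound on the mass density. The recent preprints \cite{HJKLP,Lee} concern large or rough solutions of the equation without force. To our knowledge, no decay rate was available for the VPB system in $\R^3$ without a smallness assumption. In fluid mechanics, results of this type are due to Schonbek \cite{Sch} and Wiegner \cite{Wie} for the incompressible Navier-Stokes equations, and to He, Huang and Wang \cite{HHW}, conditionally, for the compressible ones. We use Schonbek's splitting of frequencies at $|k|\sim t^{-1/2}$.

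Two difficulties come from the field. First, under \eqref{hyp} the field is only log-Lipschitz. The characteristics through one point could then concentrate on a null set, which would prevent us from turning convergence in measure into pointwise information. We exclude this by a stopping-time argument, using the maximal function along trajectories as Crippa and De Lellis do \cite{CDL}. Second, the energy equation contains the source $j\cdot E$, which is not a divergence. If it is estimated by $\CH$, the iteration closes only for small data. The local entropy balance writes it as a time derivative, plus a divergence, plus a function that is integrable in space and time. These three terms can be handled for data of any size.

Section \ref{sec2} collects estimates for the collision operator and the entropy, and introduces a nonlinear macro-micro decomposition. Section \ref{sec3} constructs the slow modes of the linearized system. Theorem \ref{thm} is proved in Section \ref{sec4}. The known results that we use are stated in the appendix.

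\medskip\noindent{\bf Notations.} We write $X\ls Y$ for $X\le CY$. The positive constants $C$ and $c$ may depend on the solution and on the order $m$ of a weight, but not on $t$, $x$ or the frequency. The symbol $\|\cdot\|$ denotes the $L^2$ norm in the variables present, and $B_R=\{|\xi|\le R\}$. The Fourier transform is $\widehat g(k)=\int e^{-ik\cdot x}g\,dx$. We put $\nu=\nu_M\sim\jx$. The null space $\CN$ of $\CL$ has the orthonormal basis
\[
e=(e_0,\dots,e_4)=\big(1,\xi_1,\xi_2,\xi_3,(|\xi|^2-3)/\sqrt6\big).
\]
Pointwise statements about $f$ hold almost everywhere.

\section{Entropy and macro-micro decomposition}\label{sec2}

We begin with two estimates for the gain term. The first combines Carleman's representation with the $L^p$ improving property of the Funk transform. A representation by great circles also appears in Zhu's work \cite{Zhu} in one space dimension.

\begin{lemma}\label{lem.gain}
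For $f,g\in L^1\cap L^\infty(\R^3_\xi)$ one has $Q^+(f,g)=Q^+(g,f)$ and
\begin{equation}\label{gain}
\|Q^+(f,g)\|_{L^\infty}\ls\big(\|f\|_{L^\infty}\|g\|_{L^\infty}\big)^{1/3}\big(\|f\|_{L^1}\|g\|_{L^1}\big)^{2/3}.
\end{equation}
If $g_n$ are uniformly bounded, supported in a fixed ball and converge weakly to $g$, then $Q^+(g_n,g_n)\to Q^+(g,g)$ pointwise.
\end{lemma}

\begin{proof}
Fix $\xi$ and put $\ell_f(\omega)=\int_\R f(\xi+r\omega)|r|\,dr$. Write $\xi_*=\xi+r\omega+b$ with $b\perp\omega$. Then $\xi'=\xi+r\omega$, $\xi_*'=\xi+b$ and $B=|r|$. Polar coordinates in $b$ give
\[
Q^+(f,g)(\xi)=\pi\int_{S^2}\ell_f\,\mathcal R\ell_g\,d\omega,
\]
where $\mathcal R$ is the self-adjoint Funk transform of Proposition \ref{A.funk}. For every $R>0$,
\[
|\ell_f|\le R^2\|f\|_{L^\infty}+R^{-1}\int_\R|f(\xi+r\omega)|r^2dr .
\]
Optimizing in $R$ gives $\|\ell_f\|_{L^{3/2}}\ls\|f\|_{L^\infty}^{1/3}\|f\|_{L^1}^{2/3}$. Now \eqref{gain} follows from the boundedness of $\mathcal R:L^{3/2}\to L^3$. For the last claim, $\ell_{g_n}\rightharpoonup\ell_g$ in $L^2(S^2)$, and $\mathcal R$ is compact on this space.
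\end{proof}

The second is the Povzner inequality, in the form due to Bobylev \cite{Bob}.

\begin{lemma}\label{lem.pov}
For $m\ge2$, with a constant $C_*$ independent of $m$,
\[
\int_{S^2}B\big(\langle\xi'\rangle^m+\langle\xi_*'\rangle^m\big)d\omega\le\frac{C_*}m\big(\jx^{m+1}+\js^{m+1}\big)+C_m\big(\jx^m\js+\jx\js^m\big).
\]
\end{lemma}

\begin{proof}
The measure $B\,d\omega$ has mass $2\pi|\xi-\xi_*|$, and under it the direction of $\xi'-\xi_*'$ is uniformly distributed. Thus $\langle\xi'\rangle^2$ and $\langle\xi_*'\rangle^2$ equal $\frac12(1\pm\tau z)(\jx^2+\js^2)$, with $0\le\tau\le1$ fixed and $z$ uniform in $[-1,1]$. By convexity the integral is largest for $\tau=1$. It is therefore at most $\frac{8\pi}{m+2}|\xi-\xi_*|(\jx^2+\js^2)^{m/2}$, which implies the claim.
\end{proof}

From now on $f$ is a solution as in Theorem \ref{thm}. We set
\begin{gather*}
F=f-M,\qquad \sigma=\rho-1,\qquad w=\sqrt f-\sqrt M,\qquad \eta=f\log\frac fM-f+M,\\
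a=\int\jx|F|\,d\xi,\qquad n_m=\int\jx^mw^2d\xi,\qquad h=\int\eta\,d\xi,\\
\fd=\frac14\int B(f'f_*'-ff_*)\log\frac{f'f_*'}{ff_*}\,d\omega d\xi_*d\xi,\qquad N_m(t)=\int n_m\,dx,\qquad \CD(t)=\int\fd\,dx .
\end{gather*}
Since $F=2\sqrt Mw+w^2$, one has the elementary bounds
\begin{equation}\label{elem}
w^2\le\eta\ls\Big(1+\log_+\frac fM\Big)w^2,\qquad \int\jx^m|F|\,d\xi\ls n_0^{1/2}+n_m,\qquad n_1\ls1.
\end{equation}
Where $f\le\sqrt M$ we have $|F|\ls M^{1/4}|w|$, and elsewhere $\jx^2|F|\ls\eta$. With \eqref{hyp} this gives
\begin{equation}\label{abound}
\int\jx^2|F|\,d\xi\ls h^{1/2}+h,\qquad |\sigma|+|j|\ls a\ls\min\{1,h^{1/2}\}.
\end{equation}
The inequality $(X-Y)\log(X/Y)\ge4(\sqrt X-\sqrt Y)^2$, the Cauchy-Schwarz inequality and \eqref{hyp} give
\begin{equation}\label{diss}
\int B\big(\sqrt{f'f_*'}-\sqrt{ff_*}\big)^2\le\fd,\qquad \int|Q(f,f)|\,d\xi\le\int B|f'f_*'-ff_*|\ls\fd^{1/2}.
\end{equation}

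By \eqref{class}, \eqref{elem} and \eqref{abound}, $\CH$ is locally bounded in time and $\sigma\in L^2\cap L^\infty$. Hence $E$ is bounded and log-Lipschitz in $x$, and
\begin{equation}\label{Eeq}
\|\na E\|_{L^p}\le C_p\|\sigma\|_{L^p}\quad(2\le p<\infty),\qquad \pa_tE=-\na\Delta^{-1}\na\cdot j .
\end{equation}
By \eqref{gain}, $Q(f,f)$ is locally bounded. Proposition \ref{A.flow} therefore applies to the operator
\[
\CT=\pa_t+\xi\cdot\na_x+E\cdot\na_\xi .
\]
We may use the chain rule and integrate along characteristics. Note that $\CT M=-E\cdot\xi M$.

\begin{lemma}\label{lem.ent}
It holds that
\begin{equation}\label{ent}
\pa_th+\na_x\cdot\int\xi\eta\,d\xi+\fd=j\cdot E,\qquad \frac{d}{dt}\CH+\CD=0 .
\end{equation}
\end{lemma}

\begin{proof}
Apply the chain rule to $\int_0^f(1+\log(s+\delta))\,ds$. Integrate over $\xi$ and against a nonnegative test function of $(t,x)$, and let $\delta\downarrow0$. By \eqref{class}, all terms are dominated except $Q^+(f,f)\log_-(f+\delta)$, which is monotone in $\delta$. So $Q^+(f,f)|\log f|$ is integrable, and
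\[
\CT\eta=Q(f,f)\log(f/M)+E\cdot\xi F .
\]
For almost every $(t,x)$, both $Bf'f_*'\log f$ and $Bff_*\log f$ are then integrable. The usual symmetrization gives $\int Q(f,f)\log(f/M)\,d\xi=-\fd$, which proves the first identity. The second follows by integrating in $x$, because \eqref{Eeq} gives $\frac12\frac d{dt}\|E\|^2=-\int j\cdot E\,dx$.
\end{proof}

In particular $\CH$ is nonincreasing, $\CD$ is integrable on $(0,\infty)$, and the following quantities are bounded uniformly in time:
\begin{equation}\label{Ebound}
\|E\|_{L^2\cap L^\infty}+\|\na E\|_{L^4}+\|\pa_tE\|\ls1.
\end{equation}

We now split $\sqrt f$ into the square root of a local Maxwellian and a remainder. For $Z\in\R^5$ put $M_Z=Me^{Z\cdot e}$, and let $W=2\int\sqrt Mw\,e\,d\xi\in\R^5$. Reading the entropy production through $\sqrt f$ is a device from the theory of hydrodynamic limits \cite{SR}.

\begin{lemma}\label{lem.dec}
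There is $\delta_0>0$ with the following property. At every $(t,x)$ where $\|F\|_{L^1_\xi}\le\delta_0$, there is $Z\in\R^5$, a smooth function of $W$, such that $u=\sqrt f-\sqrt{M_Z}$ satisfies
\begin{equation}\label{dec}
|Z|^2+|Z-W|\ls n_0\le\|F\|_{L^1_\xi},\qquad \|\jx^{1/2}u\|_{L^2_\xi}+\int\jx|f-M_Z|\,d\xi\ls\fd^{1/2}.
\end{equation}
If moreover $f\le C_0$, then, with a constant depending on $C_0$,
\begin{equation}\label{hexp}
\big|h-\tfrac12|Z|^2\big|\ls|Z|h+(\fd\,n_3)^{1/2}.
\end{equation}
\end{lemma}

\begin{proof}
All norms in this proof are taken in $\xi$. The map $Z\mapsto2\int\sqrt M(\sqrt{M_Z}-\sqrt M)e\,d\xi$ is tangent to the identity at $0$. Define $Z$ as the small preimage of $W$. Then the first bound in \eqref{dec} holds, $\|u\|^2\ls n_0$, and $u\perp\sqrt M\CN$. The projection of $u$ on $\sqrt{M_Z}\CN$ is therefore $O(|Z|\|u\|)$.

With $\psi=u/\sqrt{M_Z}$ we have the identity
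\[
\sqrt{f'f_*'}-\sqrt{ff_*}=\sqrt{M_ZM_{Z*}}\,(\psi'+\psi_*'-\psi-\psi_*)+(u'u_*'-uu_*).
\]
By Proposition \ref{A.L}, the $L^2(B\,d\omega d\xi_*d\xi)$ norm of the first term is at least $c\|\jx^{1/2}u\|$. The norm of the second is at most $C\|u\|\,\|\jx^{1/2}u\|$. For small $\delta_0$, \eqref{diss} gives $\|\jx^{1/2}u\|\ls\fd^{1/2}$. The bound on $f-M_Z=(\sqrt f+\sqrt{M_Z})u$ follows from \eqref{hyp}.

To prove \eqref{hexp}, write
\[
h=\int\Big(f\log\frac f{M_Z}-f+M_Z\Big)d\xi+\int(f-M_Z)Z\cdot e\,d\xi+\int\big(M_ZZ\cdot e-M_Z+M\big)d\xi .
\]
The last integral is $\frac12|Z|^2+O(|Z|^3)$. Since $\log_+(f/M_Z)\ls\jx^2$, the first two are bounded by
\[
C\|\jx u\|^2+C|Z|\|u\|\ls\|\jx^{1/2}u\|\big(\|\jx^{3/2}u\|+|Z|\big)\ls(\fd\,n_3)^{1/2}.\qedhere
\]
\end{proof}

\section{The linearized system}\label{sec3}

We control only polynomial moments of $F$. The slow modes must therefore be constructed on the dual side, as test functions of polynomial growth. The expansions below are dual to those in \cite{EP,LYZ}, and the use of Povzner's inequality for the linearized operator follows \cite{GMM}. Let $\CP$ be the space of locally Lipschitz complex functions with $|\psi|+|\na\psi|\ls\jx^m$ for some $m$.

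\begin{lemma}\label{lem.poly}
For $\la\in\{0,\pm i\}$, the operator $(\CL+\la)^{-1}$ maps $\CP\cap\CN^\perp$ into itself.
\end{lemma}

\begin{proof}
We first show that for large $m$, any solution $\psi\in L^2(Md\xi)$ of $(\CL+\la)\psi=g$ satisfies
\begin{equation}\label{apriori}
\sup\jx^{-m}|\psi|\ls\|\psi\|_{L^2(Md\xi)}+\sup\jx^{-m}|g| .
\end{equation}
Write $\CL=\nu-K$, so that $\psi=(g+K\psi)/(\nu+\la)$. By Proposition \ref{A.L}, this gives \eqref{apriori} on any ball $B_R$. The function $\psi_R=1_{|\xi|>R}\psi$ solves
\[
\psi_R=T\psi_R+1_{|\xi|>R}\,\frac{g+K(1_{B_R}\psi)}{\nu+\la},\qquad T=1_{|\xi|>R}(\nu+\la)^{-1}K .
\]
The norm of $T$ on $L^2(Md\xi)$ is at most $C/R$. By Lemma \ref{lem.pov}, its norm for $\sup\jx^{-m}|\cdot|$ is at most $C/m+C_m/R$, with $C$ independent of $m$. Choose $m$ and then $R$ large. The Neumann series converges in both spaces, and \eqref{apriori} follows.

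Now let $g\in\CP\cap\CN^\perp$ and $\psi=(\CL+\la)^{-1}g$. For $0<|z|\le1$ put $\psi_z=(\psi(\cdot+z)-\psi)/|z|$. The collision geometry is translation invariant, so the commutator of $\CL$ with a translation only replaces $M_*$ by $M(\xi_*+z)-M(\xi_*)$. Thus $(\CL+\la)\psi_z$ is polynomially bounded, uniformly in $z$. The component of $\psi_z$ in $\CN^\perp$ is then bounded in $L^2(Md\xi)$, by the spectral gap. Its component in $\CN$ is bounded as well, as one sees by moving the difference quotient onto $Me$. Applying \eqref{apriori} to $\psi_z$ bounds $\na\psi$.
\end{proof}

Write the frequency as $k=\ka\theta$ with $\ka=|k|$, and put $\xi_\theta=\xi\cdot\theta$. Then $\widehat E=\sE\theta$ for a scalar $\sE$, and $\widehat\sigma=i\ka\sE$. For a pair $\Psi=(p,\psi)\in\C\times\CP$, define the observable
\[
U[\Psi](t,k)=p\,\sE+\int\widehat F\psi\,d\xi .
\]
By \eqref{Eeq}, $\pa_t\sE=-\theta\cdot\widehat j$. Testing \eqref{VPB1} against $\psi$ therefore gives
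\begin{equation}\label{Ueq}
\pa_tU[\Psi]=U[(\CA+\ka\CB)\Psi]+\widehat{G[\psi]},\qquad G[\psi]=\int Q(F,F)\psi\,d\xi+E\cdot\int F\,\na\psi\,d\xi,
\end{equation}
where
\[
\CA(p,\psi)=\big((\xi_\theta,\psi),\,-p\xi_\theta-\CL\psi\big),\qquad \CB(p,\psi)=(0,-i\xi_\theta\psi).
\]

\begin{lemma}\label{lem.modes}
Let $\tau\perp\theta$ be a unit vector, and let $(\Psi_0,\la,\mu')$ be one of the triples
\[
\Big(\frac{(1,i\xi_\theta)}{\sqrt2},\,i,\,\mu\Big),\quad\Big(\frac{(1,-i\xi_\theta)}{\sqrt2},\,-i,\,\bar\mu\Big),\quad\big((0,\xi_\tau),\,0,\,\mu_1\big),\quad\big((0,e_4),\,0,\,\mu_2\big).
\]
There are $\Psi_1,\Psi_2\in\C\times\CP$ such that $\Psi=\Psi_0+\ka\Psi_1+\ka^2\Psi_2$ satisfies
\begin{equation}\label{modes}
(\CA+\ka\CB)\Psi=(\la-\mu'\ka^2)\Psi+\ka^3\Psi_3,\qquad \Psi_3=\CB\Psi_2+\mu'(\Psi_1+\ka\Psi_2).
\end{equation}
The $\Psi_l$ lie in a fixed finite-dimensional subspace of $\C\times\CP$, and they are bounded uniformly in $\theta$, $\tau$ and $\ka\le1$.
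\end{lemma}

\begin{proof}
The space $\C\times L^2(Md\xi)$ is the orthogonal sum of the following subspaces, each invariant under $\CA$:
\begin{itemize}
\item the eigenspaces $H_{\pm i}=\C(1,\pm i\xi_\theta)$;
\item the kernel $H_0=\{0\}\times\operatorname{span}\{1,e_4,\xi_\tau:\tau\perp\theta\}$;
\item the space $\{0\}\times\CN^\perp$, on which $\CA=-\CL$.
\end{itemize}
Let $\Pi$ be the orthogonal projection on $H_\la$. Parity in $\xi_\theta$ shows that $\Pi\CB\Psi_0=0$. By Lemma \ref{lem.poly} we may define, in $H_\la^\perp\cap(\C\times\CP)$,
\[
\Psi_1=-(\CA-\la)^{-1}\CB\Psi_0,\qquad \Psi_2=-(\CA-\la)^{-1}(I-\Pi)\CB\Psi_1 .
\]
Then $(\CA+\ka\CB)\Psi=\la\Psi+\ka^2\Pi\CB\Psi_1+\ka^3\CB\Psi_2$. It remains to check that $\Pi\CB\Psi_1=-\mu'\Psi_0$.

Let $A_\theta$, $A'_\theta$ be $A$, $A'$ with $\xi_1$ replaced by $\xi_\theta$. Then $\xi_\theta^2=|\xi|^2/3+A_\theta$ and $\xi_\theta e_4=\sqrt{2/3}\,\xi_\theta+A_\theta'$. For the Langmuir, shear and thermal modes, respectively, one finds
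\[
\Psi_1=\frac1{\sqrt2}\Big(0,-\frac i3|\xi|^2\pm(\CL\pm i)^{-1}A_\theta\Big),\qquad
\big(0,-i\CL^{-1}(\xi_\theta\xi_\tau)\big),\qquad
\big(-i\sqrt{2/3},\,-i\CL^{-1}A'_\theta\big).
\]
Apply $\CB$ and project. Using $(\xi_\theta^2,|\xi|^2)=5$, parity and the rotation invariance of $\CL$, we obtain the coefficients \eqref{coef}. Finally, $\Psi_1$ and $\Psi_2$ are polynomials in $(\theta,\tau)$ with coefficients in $\C\times\CP$, which gives the last statement.
\end{proof}

\section{The nonlinear system}\label{sec4}

\subsection{Uniform convergence}

The aim of this subsection is to show that Lemma \ref{lem.dec} eventually applies at every point.

\begin{proposition}\label{prop.unif}
One has $\sup_t\|f(t)\|_{L^\infty}<\infty$ and $\|E(t)\|_{L^\infty}+\|F(t)\|_{L^\infty_x(L^1_\xi)}\to0$. Moreover, there are $T_0,c_0>0$ such that for $t\ge T_0$,
\begin{equation}\label{lower}
\nu_f\ge c_0\jx\quad\text{on }\R^3\times\R^3,\qquad f\ge c_0\quad\text{on }\R^3\times B_1 .
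\end{equation}
\end{proposition}

We first prove convergence in the mean. The compactness part of the argument is that of Lions \cite{Lions}.

\begin{lemma}\label{lem.mean}
As $t\to\infty$,
\[
\|E(t)\|_{L^\infty}+\sup_{x\in\R^3}\int_t^{t+1}\!\!\int_{|y-x|\le1}a(s,y)\,dyds\to0 .
\]
\end{lemma}

\begin{proof}
Let $t_n\to\infty$ and $x_n\in\R^3$, and let $(f_n,E_n)$ be the translates of $(f,E)$ by $(t_n,x_n)$. It suffices to find a subsequence along which $E_n\to0$ locally uniformly and $\jx f_n\to\jx M$ in $L^1_{loc}(dtdx;L^1_\xi)$. We pass to subsequences without comment.

\medskip\noindent{\it Step 1: compactness.}
By \eqref{Ebound}, $E_n\to\bar E$ locally uniformly, with $\bar E\in L^\infty_tH^1_x$. By the entropy bound and \eqref{abound}, $\jx f_n$ is weakly compact in $L^1_{loc}(dtdx;L^1_\xi)$. Let $\bar f$ be the weak limit of $f_n$. Since $\CD$ is integrable, \eqref{diss} shows that
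\begin{equation}\label{Qzero}
\int B|f_n'f_{n*}'-f_nf_{n*}|\,d\omega d\xi_*d\xi\to0\qquad\text{in }L^1_{loc}(dtdx).
\end{equation}
Proposition \ref{A.av} applies to $Rf_n/(R+f_n)$ for each fixed $R$. Hence the velocity averages of
\[
g_n=1_{B_R}Rf_n/(R+f_n)
\]
converge almost everywhere, and $g_n(t,x,\cdot)$ converges weakly for almost every $(t,x)$. By Lemma \ref{lem.gain}, $Q^+(g_n,g_n)$ converges in $L^1_{loc}$.

As $R\to\infty$, $\jx(f_n-g_n)$ tends to zero in $L^1_{loc}(dtdx;L^1_\xi)$, uniformly in $n$. Also, by \eqref{hyp},
\[
\|Q^+(f_n,f_n)-Q^+(g_n,g_n)\|_{L^1_\xi}\ls\|\jx(f_n-g_n)\|_{L^1_\xi}.
\]
So $Q^+(f_n,f_n)$ and $\nu_{f_n}$ converge in $L^1_{loc}$, and by \eqref{Qzero} so does $f_n\nu_{f_n}$. Let $\bar\rho=\int\bar f\,d\xi$. On $\{\bar\rho>0\}$ we have $\nu_{\bar f}>0$, so $f_n$ converges locally in measure there. On $\{\bar\rho=0\}$, nonnegativity gives $f_n\to0$ strongly. Thus $\jx f_n\to\jx\bar f$ strongly.

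\medskip\noindent{\it Step 2: identification of the limit.}
By \eqref{Qzero} and Proposition \ref{A.L}, for almost every $(t,x)$ either
\[
\bar f=M\exp(\alpha+\beta\cdot\xi+\gamma|\xi|^2),
\]
or $\bar f=0$. In the second case we set $\gamma=-\infty$. The relative entropy of $\bar f(t)$ is at most $\CH(0)$. Therefore, for each $\eps>0$ and almost every $t$, the sets $\{x:|\gamma|>\eps\}$ and $\{x:|\beta|>\eps\}$ have finite measure.

Take a smooth $\chi$ with $\chi(0)=0$, $\chi>0$ elsewhere, and $\chi(s)=1$ for $|s|\ge1$. For $l=1,2$ and $R>0$ put
\[
v_R(t,x,\zeta)=\chi\big(R^{-l}\log(\bar f/M)(t,x,R\zeta)\big).
\]
Apply the chain rule to $f_n$, and pass to the limit using Step 1 and \eqref{Qzero}. This gives
\[
R^{-1}\pa_tv_R+\zeta\cdot\na_xv_R+R^{-2}\bar E\cdot\na_\zeta v_R=R^{-l}\chi'(\cdots)\,\bar E\cdot\zeta .
\]
Let $R\to\infty$ with $l=2$. We find $\zeta\cdot\na_x\chi(\gamma|\zeta|^2)=0$. A nonnegative function of $x$ that is invariant in one direction, and whose positive superlevel sets have finite measure, vanishes. So $\gamma=0$; in particular there is no vacuum. Next let $R\to\infty$ with $l=1$. We find $\zeta\cdot\na_x\chi(\beta\cdot\zeta)=0$, and hence $\beta=0$.

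Thus $\bar f=\bar\rho M$. The limiting Vlasov equation gives $\na\bar\rho=\bar\rho\bar E$. Since $\na\cdot\bar E=\bar\rho-1\in L^2\cap L^\infty$, we get $\|\bar\rho-1\|^2=-\int\bar\rho|\bar E|^2dx$. Therefore $\bar\rho=1$ and $\bar E=0$.
\end{proof}

Given $(t,x,\xi)$, let $(X(s),V(s))$ be the position and velocity at time $t-s$ on the characteristic through that point. Thus
\[
\ddot X=E(t-s,X),\qquad X(0)=x,\qquad \dot X=-V,\qquad V(0)=\xi.
\]
The next lemma shows that, from every point $x$, most characteristics avoid the set where $a$ is not small.

\begin{lemma}\label{lem.mix}
For all $R,S>0$,
\[
\lim_{t\to\infty}\ \sup_{x\in\R^3}\int_0^S\!\!\int_{B_R}a(t-s,X(s))^{2/3}\,d\xi ds=0 .
\]
\end{lemma}

\begin{proof}
For large $t$, Lemma \ref{lem.mean} gives $|X(s)-x|\le(R+1)s$ for $\xi\in B_R$ and $s\le S$. We claim that there is $\eps(t)\to0$, independent of $x$, such that for all Borel sets $\Omega$ and $0<s\le S$,
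\begin{equation}\label{mix}
\big|\{\xi\in B_R:X(s)\in\Omega\}\big|\le\eps(t)+4s^{-3}|\Omega| .
\end{equation}
Apply this to $\Omega=\{y:|y-x|\le(R+1)S,\ a(t-s,y)>\delta\}$ for $s\ge\delta$. Since $a$ is bounded, Lemma \ref{lem.mean} shows that the upper limit in question is $O(\delta^{2/3})$. So the claim proves the lemma.

To prove \eqref{mix}, multiply $E$ by a cutoff $\chi(\cdot-x)$ equal to one on $\{|y-x|\le(R+1)S\}$. This does not change the trajectories. By the Calder\'on-Zygmund inequality,
\[
\|\na(\chi E)\|_{L^4}\ls\|\chi\sigma\|_{L^4}+\|E\|_{L^\infty}.
\]
By Lemma \ref{lem.mean}, the right side tends to zero in $L^4(t-S,t)$, uniformly in $x$. We may also mollify the field in space. Indeed, these bounds are preserved and the trajectories converge, so \eqref{mix} passes to the limit for open $\Omega$, and then holds for Borel $\Omega$ by outer regularity.

For the resulting smooth field, still called $E$, Proposition \ref{A.flow} gives a bounded function $g$ with
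\[
|E(t-s,y)-E(t-s,z)|\le|y-z|\big(g(s,y)+g(s,z)\big).
\]
The norm $\|g\|_{L^4((0,S)\times\R^3)}$ tends to zero as $t\to\infty$, uniformly in $x$ and in the mollification. Define the decreasing family of sets
\[
\mathcal G_s=\Big\{\xi\in B_R:\ \int_0^s\tau\,g(\tau,X(\tau))\,d\tau\le\frac18\Big\}.
\]
For $\xi,\tilde\xi\in\mathcal G_s$ put $L=\sup_{0<\tau\le s}|X(\tau)-\tilde X(\tau)|/\tau$. Integrating the equation of motion twice gives
\[
|X(\tau)-\tilde X(\tau)+\tau(\xi-\tilde\xi)|\le\tau L/4\qquad(\tau\le s).
\]
Hence $L\le\frac43|\xi-\tilde\xi|$ and $|X(s)-\tilde X(s)|\ge\frac23s|\xi-\tilde\xi|$. So the map $\xi\mapsto X(s)$ sends Lebesgue measure on $\mathcal G_s$ to a measure with density at most $4s^{-3}$, supported in $\{|y-x|\le(R+1)s\}$.

If $\xi\in B_R\setminus\mathcal G_S$, then $\int_0^Ss\,g(s,X(s))1_{\mathcal G_s}(\xi)\,ds=\frac18$. Integrating this in $\xi$ and using H\"older's inequality, we obtain
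\[
|B_R\setminus\mathcal G_S|\le32\int_0^Ss^{-2}\int_{|y-x|\le(R+1)s}g\,dyds\ls\int_0^Ss^{1/4}\|g(s)\|_{L^4}\,ds .
\]
The right side tends to zero, and \eqref{mix} follows.
\end{proof}

\noindent{\bf Proof of Proposition \ref{prop.unif}:}
Put $F_-=(M-f)_+$, so that $0\le F_-\le M$ and $f\ge M-F_-\geq 0$. By \eqref{gain},
\begin{equation}\label{Qlow}
Q^+(f,f)\ge\nu M-2Q^+(M,F_-)\ge\nu M-C\|F\|_{L^1_\xi}^{2/3}.
\end{equation}
For large $t$ and $\xi\in B_1$ we have $|V(s)|\le2$ for $s\le1$, so $\nu_f\ls1$ along the characteristic. Duhamel's formula for $\CT f+\nu_ff=Q^+(f,f)$ gives
\begin{equation}\label{flow}
f(t,x,\xi)\ge c\int_0^1Q^+(f,f)(t-s,X(s),V(s))\,ds.
\end{equation}
By \eqref{Qlow}, the right side is at least $c-C\int_0^1a(t-s,X(s))^{2/3}ds$. By Lemma \ref{lem.mix} there is $T_1$ such that, for $t\ge T_1$ and almost every $x$, we have $f\ge c/2$ on half of $B_1$. This gives $\nu_f\ge c_0\jx$ for $t\ge T_1$.

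Next let $L(t)=\sup_{s\le t}\|f(s)\|_{L^\infty}$, which is finite by \eqref{class}. Duhamel's formula and \eqref{gain} give
\[
L(t)\le L(T_1)+Cc_0^{-1}\Lambda^{4/3}L(t)^{2/3}.
\]
So $f$ is bounded uniformly in time.

The perturbation satisfies
\[
\CT F+\nu_fF=Q^+(F,f+M)-M\nu_F+E\cdot\xi M.
\]
By \eqref{gain} and the bound on $f$, the right side is $O(a^{2/3}+|E|)$. Hence for $t\ge T_1+S$,
\[
|F(t,x,\xi)|\ls e^{-c_0S}+\int_0^S\big(a^{2/3}+|E|\big)(t-s,X(s))\,ds .
\]
Integrate over $B_R$, and use $\int_{|\xi|>R}|F|\,d\xi\ls R^{-1}$. Lemmas \ref{lem.mean} and \ref{lem.mix} yield
\[
\limsup_{t\to\infty}\|F(t)\|_{L^\infty_x(L^1_\xi)}\ls R^3e^{-c_0S}+R^{-1}.
\]
Let $S\to\infty$ and then $R\to\infty$ to get the convergence of $F$. Finally, \eqref{Qlow} now gives $Q^+(f,f)\ge c$ on $B_2$ for large $t$. Then \eqref{flow} gives the second bound in \eqref{lower}. \qed

\medskip
We increase $T_0$ so that Lemma \ref{lem.dec} applies everywhere for $t\ge T_0$. Then
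\[
\delta(t):=\sup_{s\ge t}\|Z(s)\|_{L^\infty}\to0 .
\]
Since $f$ is bounded, \eqref{elem} also gives $\eta\ls\jx^2w^2$ for all $t\geq0$.

\subsection{Energy estimates}

We first show that the free energy controls all velocity moments.

\begin{lemma}\label{lem.mom}
For each $m$ there is $c>0$ such that, for all $t\geq0$,
\[
N_m(t)\ls\CH^*(t):=\CH(t/2)+e^{-ct}.
\]
\end{lemma}

\begin{proof}
It is enough to consider large $m$ and, by \eqref{class}, $t\ge T_0$. Put $y=F/M\ge-1$ and $z=\min\{y,1\}$, and define
\[
\fn=\tfrac12My^2\quad\text{if }y\le1,\qquad \fn=M\big(y-\tfrac12\big)\quad\text{if }y\ge1 .
\]
Then $\fn$ is comparable to $w^2$, and $Mz^2\le2\fn\le2zF$. The chain rule gives
\[
\CT\fn=z\big\{Q^+(f,f)-Q^+(M,M)\big\}-\nu_fzF-zM\nu_F+\big(z+\tfrac12z^2\big)E\cdot\xi M .
\]
Let $f^\flat=M(1+z)=\min\{f,2M\}$. Then $0\le f-f^\flat\le\fn$, and therefore
\begin{gather*}
0\le Q^+(f,f)-Q^+(f^\flat,f^\flat)\le2Q^+(\fn,2M+\fn),\\
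|Q^+(f^\flat,f^\flat)-Q^+(M,M)|\le3Q^+(M|z|,M).
\end{gather*}
Since $M'M_*'=MM_*$, Young's inequality gives, for any $\eps>0$,
\[
|z|\,Q^+(M|z|,M)=\int BMM_*|z||z'|\,d\omega d\xi_*\le\eps\nu\fn+\eps^{-1}Q^+(\fn,M).
\]
Fix $\eps$ small and use \eqref{lower}. With $C$ independent of $m$, we obtain
\[
\CT\fn+\tfrac12c_0\jx\fn\le CQ^+(\fn,M+\fn)+C\jx M|z|(a+|E|).
\]
By Lemma \ref{lem.pov} and $n_1\ls1$,
\[
\int\jx^mQ^+(\fn,M+\fn)\,d\xi\le\frac Cm\,n_{m+1}+C_mn_m,
\]
again with $C$ independent of $m$. By \eqref{abound},
\[
\int\jx^{m+1}M|z|(a+|E|)\,d\xi\le C_mn_0^{1/2}(a+|E|)\le C_m(h+|E|^2).
\]
Now multiply the inequality for $\fn$ by $\jx^m$ and integrate, which \eqref{class} justifies. The term $\fn E\cdot\na\jx^m$ contributes at most $C_mN_m$. For large $m$ we get
\[
\frac d{dt}\iint\jx^m\fn\,dxd\xi+cN_{m+1}\le C_m(N_m+\CH)\le\frac c2N_{m+1}+C_m'\CH,
\]
where the last step uses interpolation and $N_0\le\CH$. Gronwall's inequality and the monotonicity of $\CH$ finish the proof.
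\end{proof}

Next we recover the dissipation of the macroscopic part. We use the moment method of \cite{Guo04,DS}, but apply it to $\log(f/M)$. In this variable the equations are almost linear and involve no large velocities. Define
\[
[g]^2=\big\||\na|(1-\Delta)^{-1/2}g\big\|^2=\frac1{8\pi}\iint|g(x+z)-g(x)|^2\,\frac{e^{-|z|}}{|z|}\,dzdx .
\]

\begin{lemma}\label{lem.macro}
For all sufficiently large $t$ and all $t'>t$,
\[
\int_t^{t'}\big([Z]^2+\|\sigma\|^2\big)ds\ls\CH(t).
\]
\end{lemma}

\begin{proof}
Write $Z\cdot e=\alpha+\beta\cdot\xi+\gamma|\xi|^2$. The letter $\fr$ will stand for any function of $(t,x)$ with $|\fr|\ls\fd^{1/2}$. On $B_1$, the functions $f$, $M$ and $M_Z$ are bounded above and below. So $v=\log(f/M)$ satisfies
\[
\|v\|_{L^2(B_1)}\ls n_0^{1/2},\qquad \|v-Z\cdot e\|_{L^2(B_1)}\ls\fd^{1/2},\qquad \|\CT v-E\cdot\xi\|_{L^1(B_1)}\ls\fd^{1/2}.
\]
Here we used \eqref{dec}, the equation $\CT v=Q(f,f)/f+E\cdot\xi$, and \eqref{diss}. On the other hand,
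\begin{align*}
\CT(Z\cdot e)-E\cdot\xi={}&(\pa_t\alpha+E\cdot\beta)+\xi\cdot(\pa_t\beta+\na\alpha+2\gamma E-E)\\
&+(|\xi|^2\pa_t\gamma+\xi\otimes\xi:\na\beta)+|\xi|^2\xi\cdot\na\gamma .
\end{align*}
Test against functions in $C_c^\infty(\{|\xi|<1\})$ that are dual to the monomials of degree at most three. Let $\mathsf S\beta$ be the traceless symmetric gradient of $\beta$. Since $E$ is bounded, we obtain
\begin{align}
\na\gamma&=\pa_t\fr_1+\na\fr+\fr,&\pa_t\tilde\gamma&=-\tfrac13\na\cdot\beta+\na\fr+\fr,\label{m1}\\
\mathsf S\beta&=\pa_t\fr_2+\na\fr+\fr,&\pa_t\tilde\beta&=E-\na\alpha-2\gamma E+\na\fr+\fr .\label{m2}
\end{align}
Here $\tilde\gamma-\gamma$, $\tilde\beta-\beta$, $\fr_1$, $\fr_2$ are of type $\fr$. The functions $\tilde\gamma,\tilde\beta,\fr_1,\fr_2$ are velocity moments of $v$, so their $L^2_x$ norms are $O(\CH^{1/2})$ at each time.

We need three further facts. First, by \eqref{dec},
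\[
\sigma=\alpha+3\gamma+\phi_1(Z)+\fr,\qquad j=\beta+\phi_2(Z)+\fr,
\]
where $\phi_1,\phi_2$ are smooth and vanish to second order at $0$. The second formula for $[\,\cdot\,]$ gives $[\phi_l(Z)]\ls\delta(t)[Z]$. Hence
\begin{equation}\label{m3}
[\alpha-\sigma]\ls[\gamma]+\delta(t)[Z]+\CD^{1/2},\qquad [j]\ls[Z]+\CD^{1/2}.
\end{equation}
Second, the low frequencies of $\gamma$ are bounded by $[\gamma]$ in $L^6$, and the high frequencies in $L^2$. So $\|\gamma E\|\ls[\gamma]$ by \eqref{Ebound}. Third, the operator $\mathsf T=\na(1-\Delta)^{-1}$ satisfies $\|\mathsf Tg\|+\|\mathsf T\na g\|\ls[g]\le\|g\|$, and $\|\mathsf TE\|\ls\|\sigma\|$.

Put
\[
X^2=\int_t^{t'}\big([Z]^2+\|\sigma\|^2\big)ds,\qquad X_1^2=\int_t^{t'}\big([\beta]^2+[\gamma]^2\big)ds,\qquad Y^2=\CH(t).
\]
Recall that $\int_t^{t'}\CD\,ds\le Y^2$. Test the first equation in \eqref{m1} with $\mathsf T\tilde\gamma$, and the first equation in \eqref{m2} with $\mathsf S(1-\Delta)^{-1}\tilde\beta$. Integrate by parts in time, and substitute the second equations for $\pa_t\tilde\gamma$ and $\pa_t\tilde\beta$. The boundary terms are $O(Y^2)$. Every other term on the right contains a factor $\fr$. Since $|\widehat{\mathsf S\beta}|^2\ge\frac12|k|^2|\widehat\beta|^2$, we get
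\[
X_1^2\ls Y^2+XY .
\]
Now test the second equation in \eqref{m2} with $\mathsf T\sigma$. We have
\[
\int(\na\alpha-E)\cdot\mathsf T\sigma\,dx\ge\|\sigma\|^2-[\alpha-\sigma][\sigma].
\]
After integration by parts in time, $\pa_t\sigma=-\na\cdot j$ produces a term bounded by $[\tilde\beta][j]$. By \eqref{m3},
\[
\int_t^{t'}\|\sigma\|^2ds\ls Y^2+X\big(Y+X_1+\delta(t)X\big).
\]
Finally, use \eqref{m3} once more to estimate $[\alpha]$. Altogether
\[
X^2\ls Y^2+XY+X(Y^2+XY)^{1/2}+\delta(t)X^2 .
\]
Since $X$ is finite and $\delta(t)\to0$, this gives $X\ls Y$ for large $t$.
\end{proof}

These estimates reduce the free energy to its low frequencies. For $0<r\le1$ and $t\geq T_0$ put
\[
I_r(t)=\frac1{(2\pi)^3}\int_{|k|\le r}\big(|\widehat Z|^2+|\widehat E|^2\big)dk .
\]

\begin{proposition}\label{prop.red}
For large $t$, $1<b\le2$ and $0<r\le1$,
\begin{equation}\label{red}
\Big|\int_t^{bt}\big(\CH-\tfrac12I_r\big)ds\Big|\ls\big(t\,\delta(t)+t^{1/2}+r^{-2}\big)\CH^*(t).
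\end{equation}
\end{proposition}

\begin{proof}
By \eqref{hexp},
\[
\big|\CH-\tfrac12(\|Z\|^2+\|E\|^2)\big|\ls\delta(t)\CH+(\CD N_3)^{1/2}\qquad\text{on }[t,bt].
\]
By Lemma \ref{lem.mom} and \eqref{ent}, the time integral of the right side is $O\big((t\delta(t)+t^{1/2})\CH^*(t)\big)$. The part of $\|Z\|^2+\|E\|^2$ coming from $|k|>r$ is at most $Cr^{-2}([Z]^2+\|\sigma\|^2)$. Lemma \ref{lem.macro} bounds its time integral.
\end{proof}

\subsection{Low frequencies}

For each $\theta$ choose, measurably, an orthonormal basis $\tau_1,\tau_2$ of $\theta^\perp$. Lemma \ref{lem.modes} then provides five modes: two Langmuir modes, two shear modes and one thermal mode. Let $y=(y_+,y_-,y_{\tau_1},y_{\tau_2},y_4)$ be the vector of the observables $U[\Psi]$, and let $y^0$ be the vector of the $U[\Psi_0]$. Explicitly,
\[
y^0_\pm=\frac{\sE\pm i\theta\cdot\widehat j}{\sqrt2},\qquad y^0_\tau=\tau\cdot\widehat j,\qquad y^0_4=\int\widehat Fe_4\,d\xi .
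\]
We compare $y^0$ with the vector $y^L$ defined as follows. For the first four modes,
\[
y^L(t,k)=e^{(\la-\mu'\ka^2)t}y(0,k).
\]
For the thermal mode,
\begin{equation}\label{yL}
y_4^L(t,k)=e^{-\mu_2\ka^2t}\Big(y_4(0,k)-\sqrt{\tfrac23}\,\widehat h(0,k)\Big)+\sqrt{\tfrac23}\int_0^te^{-\mu_2\ka^2(t-s)}\,\widehat\fd(s,k)\,ds .
\end{equation}

\begin{proposition}\label{prop.low}
For $t\ge T_0$ and $0<r\le1$,
\begin{equation}\label{low}
\|y^0(t)-y^L(t)\|_{L^2(|k|\le r)}+\Big|(2\pi)^{3/2}I_r(t)^{1/2}-\|y^L(t)\|_{L^2(|k|\le r)}\Big|\ls\mathrm{Err}(t,r),
\end{equation}
where
\[
\mathrm{Err}(t,r)=r\CH(t)^{1/2}+r^{3/2}\CH^*(t)+r^3\int_0^t\CH^{1/2}ds+r^{5/2}\int_0^t\CH^*ds .
\]
\end{proposition}

\begin{proof}
Let $\Gamma(t,k)=|\sE|+\|\widehat w\|_{L^2_\xi}$, so that $\|\Gamma(t)\|_{L^2_k}\ls\CH(t)^{1/2}$. Let $\Psi=(p,\psi)$ range over a bounded subset of the finite-dimensional space in Lemma \ref{lem.modes}, and take $m$ large. Since $F=2\sqrt Mw+w^2$, Lemma \ref{lem.mom} gives
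\begin{equation}\label{Ubound}
|U[\Psi]|\ls\Gamma+N_m\ls\Gamma+\CH^* .
\end{equation}
By \eqref{elem}, \eqref{abound} and \eqref{Ebound},
\[
|G[\psi]|\ls(a+|E|)\int\jx^m|F|\,d\xi\ls h+|E|^2+n_m,\qquad\text{so that}\quad|\widehat{G[\psi]}|\ls\CH^* .
\]
Write $\Psi_0=(p_0,\psi_0)$. For each of the five modes and $\ka\le1$, \eqref{Ueq} and \eqref{modes} now give
\begin{equation}\label{yeq}
\pa_ty=(\la-\mu'\ka^2)y+\widehat{G[\psi_0]}+O\big(\ka^3\Gamma+\ka\CH^*\big).
\end{equation}

Since $\psi_0$ is a collision invariant, only the field contributes to $G[\psi_0]$. For the Langmuir and shear modes, $G[\psi_0]$ is a constant multiple of a component of
\[
\sigma E=\na\cdot\big(E\otimes E-\tfrac12|E|^2I\big).
\]
So $|\widehat{G[\psi_0]}|\ls\ka\CH$ for these modes. For the thermal mode, Lemma \ref{lem.ent} gives
\[
G[e_4]=\sqrt{\tfrac23}\,j\cdot E=\sqrt{\tfrac23}\Big(\pa_th+\na_x\cdot\int\xi\eta\,d\xi+\fd\Big).
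\]
Here $|\widehat h|\le\CH$ and $\iint|\xi|\eta\ls N_3\ls\CH^*$. Thus $\tilde y_4=y_4-\sqrt{2/3}\,\widehat h$ satisfies
\[
\pa_t\tilde y_4=-\mu_2\ka^2\tilde y_4+\sqrt{\tfrac23}\,\widehat\fd+O\big(\ka^3\Gamma+\ka\CH^*\big).
\]
Integrate these equations from time $0$, using $\operatorname{Re}\mu'>0$. By \eqref{Ubound} we also have $|y-y^0|\ls\ka(\Gamma+\CH^*)$. Therefore
\[
|y^0-y^L|\ls\ka\Gamma(t,k)+\CH^*(t)+\int_0^t\big(\ka^3\Gamma+\ka\CH^*\big)ds .
\]
Taking the $L^2(|k|\le r)$ norm bounds the first term in \eqref{low}.

By \eqref{dec}, $|Z-\int Fe\,d\xi|\ls n_2$. Hence $\widehat Z=\int\widehat Fe\,d\xi+O(\CH^*)$. The component along $e_0$ is $\widehat\sigma=i\ka\sE$. The other four components, together with $\sE$, are a unitary transform of $y^0$. So
\[
\big(|\widehat Z|^2+|\widehat E|^2\big)^{1/2}=|y^0|+O(\ka\Gamma+\CH^*),
\]
which bounds the second term.
\end{proof}

\subsection{Time decay of the free energy}

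\noindent{\bf Proof of Theorem \ref{thm}:}
Throughout the proof we take $r^2=R/t$, where $R\ge1$ is fixed and $t$ is large.

\medskip\noindent{\it Step 1: upper bounds.}
Use \eqref{red} with $b=2$, and the monotonicity of $\CH$. If $R$ is large enough, then for all large $t$,
\begin{equation}\label{iter}
\CH(2t)\le\frac1{16}\CH(t/2)+e^{-ct}+\sup_{t\le s\le2t}I_r(s).
\end{equation}
Iteration shows that if the last term is $o(1)$, then so is $\CH$. If the last term is $O(t^{-p})$ with $p<2$, then so is $\CH$. For $t\le s\le2t$, the definition of $\mathrm{Err}$ gives
\begin{equation}\label{err}
\mathrm{Err}(s,r)\ls
\begin{cases}
t^{-1/4}&\text{always},\\
t^{-3/4}&\text{if }\CH(t)\ls t^{-1/2},\\
t^{-5/4}&\text{if }\CH(t)\ls t^{-3/2}.
\end{cases}
\end{equation}
The terms containing $\widehat h$ and $\widehat\fd$ in \eqref{yL} are bounded by $C\CH(0)$. Hence
\[
|y^L(s,k)|\ls|y(0,k)|+1.
\]

By \eqref{Ubound}, $y(0,\cdot)\in L^2(|k|\le1)$. So $\|y^L(s)\|_{L^2(|k|\le r)}\to0$, and \eqref{low}, \eqref{iter} and \eqref{err} give $\CH(t)\to0$. With Proposition \ref{prop.unif}, this proves \eqref{thm0}. It also shows that $\int_0^\infty\CD\,dt=\CH(0)$.

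Now assume that $\jx^m(f_0-M)\in L^1$ for all $m$. Then $\int\widehat F(0,k,\xi)\psi\,d\xi$ is bounded and continuous in $k$ for each $\psi\in\CP$, and $\sE(0,k)=\widehat\sigma(0,k)/(i\ka)$. As $\ka\to0$ we therefore have, uniformly in $\theta$,
\begin{equation}\label{init1}
y_\pm(0,k)=-\frac{iq}{\sqrt2\,\ka}+o(\ka^{-1}),\qquad y_\tau(0,k)=O(1),\qquad y_4(0,k)=O(1).
\end{equation}
Thus $\|y^L(s)\|^2_{L^2(|k|\le r)}\ls r$. The first line of \eqref{err} and \eqref{iter} give $\CH(t)\ls t^{-1/2}$.

In Case 2 we have $\sE(0,k)=-\theta\cdot d+o(1)$, and so
\begin{equation}\label{init2}
\begin{gathered}
y_\pm(0,k)=\frac{-\theta\cdot d\pm i\theta\cdot J}{\sqrt2}+o(1),\qquad y_\tau(0,k)=\tau\cdot J+o(1),\\
y_4(0,k)=\frac1{\sqrt6}\iint|\xi|^2(f_0-M)\,dxd\xi+o(1).
\end{gathered}
\end{equation}
Thus $\|y^L(s)\|^2_{L^2(|k|\le r)}\ls r^3$. The second line of \eqref{err} and \eqref{iter} give $\CH(t)\ls t^{-3/2}$.

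\medskip\noindent{\it Step 2: the limits.}
Put $p=1/2$ in Case 1 and $p=3/2$ in Case 2. By Step 1 and \eqref{err}, $\mathrm{Err}(s,r)=o(t^{-p/2})$ for every fixed $R$.

Rescale $k=k'/\sqrt t$ and $s=zt$, with $1\le z\le2$. Since $\fd\in L^1(dtdx)$, dominated convergence in \eqref{yL} gives, in Case 2,
\[
y_4^L\to e^{-\mu_2|k'|^2z}\Big(\frac1{\sqrt6}\iint|\xi|^2(f_0-M)+\sqrt{\tfrac23}\Big(\CH(0)-\int h(0,x)\,dx\Big)\Big)=\frac{\mathcal E}{\sqrt6}\,e^{-\mu_2|k'|^2z}.
\]
It follows from \eqref{low}, \eqref{init1} and \eqref{init2} that $t^pI_r(zt)$ converges boundedly to
\[
L_R(z)=(2\pi)^{-3}\int_{|k|^2\le R}\Theta(z,k)\,dk.
\]
In Case 1, $\Theta=q^2\ka^{-2}e^{-2\mu_0\ka^2z}$. In Case 2,
\[
\Theta=\big((\theta\cdot d)^2+(\theta\cdot J)^2\big)e^{-2\mu_0\ka^2z}+\big(|J|^2-(\theta\cdot J)^2\big)e^{-2\mu_1\ka^2z}+\frac{\mathcal E^2}6e^{-2\mu_2\ka^2z}.
\]
As $R\to\infty$, $L_R(z)$ increases to $Lz^{-p}$ for a constant $L$. Evaluating the Gaussian integrals shows that $L/2$ is the right side of \eqref{thm1} in Case 1, and of \eqref{thm3} in Case 2.

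Multiply \eqref{red} by $t^{p-1}$ and use $\CH^*(t)\ls t^{-p}$. The constant in this bound does not depend on $R$, so
\[
\limsup_{t\to\infty}\Big|t^{p-1}\int_t^{bt}\CH\,ds-\frac12\int_1^bL_R(z)\,dz\Big|\le\frac CR .
\]
Letting $R\to\infty$, we get
\[
t^{p-1}\int_t^{bt}\CH\,ds\to\frac L2\int_1^bz^{-p}dz\qquad\text{for every }b\in(1,2].
\]
Since $\CH$ is monotone, letting $b\downarrow1$ gives $t^p\CH(t)\to L/2$. This proves \eqref{thm1} and \eqref{thm3}.

\medskip\noindent{\it Step 3: the profile.}
Let $p=1/2$ and $\mathcal W=qe^{it}\na\Delta^{-1}K_{\mu t}$. Then
\[
\widehat{\mathcal W}=-iq\ka^{-1}\theta\,e^{(i-\mu\ka^2)t},\qquad\|\mathcal W\|^2=Lt^{-1/2}.
\]
The Fourier transform of $E+ij$ is $\sqrt2\,y_+^0\theta+i\sum_ly^0_{\tau_l}\tau_l$. By \eqref{low} and \eqref{init1}, the part of $E+ij-\mathcal W$ with $|k|\le r$ is $o(t^{-1/4})$ in $L^2$.

For the remaining frequencies, use the inequality $h\ge\int f\psi\,d\xi-\int M(e^\psi-1)\,d\xi$ with $\psi=\log\rho+\xi\cdot j/\rho-|j|^2/(2\rho^2)$. It gives $h\ge|j|^2/(2\rho)$. Since $\rho\to1$ uniformly,
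\[
t^{1/2}\|E+ij\|^2\le(2+o(1))\,t^{1/2}\CH(t)=L+o(1).
\]
The parts of $E+ij$ and of $\mathcal W$ with $|k|>r$ therefore both have squared norm at most $(L-L_R(1)+o(1))t^{-1/2}$. Letting $R\to\infty$ proves \eqref{thm2}, and completes the proof of Theorem \ref{thm}. \qed

\section{Appendix}

We state here the known results used above.

\begin{proposition}[collision operator; see \cite{CIP}]\label{A.L}
The operator $\CL=\nu-K$ is self-adjoint and nonnegative on $L^2(Md\xi)$, with null space $\CN$. The operator $K$ is bounded on $L^2(Md\xi)$ and maps it boundedly into $L^\infty(B_R)$ for each $R$. For real $\psi\perp\CN$,
\[
4(\CL\psi,\psi)=\int BMM_*(\psi'+\psi_*'-\psi-\psi_*)^2\,d\omega d\xi_*d\xi\ge c\int\jx M\psi^2d\xi .
\]
By translation and dilation, the same inequality holds uniformly for the Maxwellians $M_Z$ with $|Z|$ small. A nonnegative $g$ with $\jx^2g\in L^1$ and $g'g_*'=gg_*$ almost everywhere is a Maxwellian or zero.
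\end{proposition}

\begin{proposition}[Funk transform; see \cite{Chr} and {\cite[Section 3.1]{Rub}}]\label{A.funk}
Let $\mathcal R\ell(\omega)$ be the mean of $\ell$ over the great circle $S^2\cap\omega^\perp$. Then $\mathcal R$ is bounded from $L^{3/2}(S^2)$ to $L^3(S^2)$. It is self-adjoint and compact on $L^2(S^2)$, since its eigenvalue on the spherical harmonics of degree $n$ is the Legendre value $P_n(0)$, which tends to zero.
\end{proposition}

\begin{proposition}[velocity averaging \cite{PS}]\label{A.av}
Let $v_n$ be bounded in $L^\infty(\R\times\R^3\times\R^3)$. Suppose that
\[
(\pa_t+\xi\cdot\na_x)v_n=\na_\xi\cdot G_n+S_n
\]
on an open time interval, with $G_n$ and $S_n$ bounded in $L^1_{loc}$. Then $\int v_n\psi\,d\xi$ is relatively compact in $L^1_{loc}(dtdx)$ for each $\psi\in C_c^\infty(\R^3)$.
\end{proposition}

This is a special case of the result in \cite{PS}, because bounded subsets of $L^1_{loc}$ are relatively compact in $W^{-1,p}_{loc}$ for $p>1$ close to $1$.

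\begin{proposition}[rough fields \cite{DL,CDL}]\label{A.flow}
Let $E$ be bounded and continuous, and let it be log-Lipschitz in $x$ with $\na E\in L^4_x$, uniformly on bounded time intervals. Then $(\xi,E)$ has a unique continuous flow, which preserves Lebesgue measure and is stable under uniform convergence of the field. A bounded distribution solution of $\CT v=S\in L^\infty_{loc}$ satisfies this equation along almost every characteristic. At each time,
\[
|E(y)-E(z)|\le|y-z|\big(g(y)+g(z)\big),
\]
where $g$ is a constant multiple of the Hardy-Littlewood maximal function of $|\na E|$. In particular $\|g\|_{L^p}\ls\|\na E\|_{L^p}$ for $p=4$ and $p=\infty$.
\end{proposition}

\end{document}
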